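\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\one}{\mathbf{1}}
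\newcommand{\wt}{\widetilde}

\title{\bf Integral invariants of framed $3$-manifolds with and without
self-loops: a proof by Whitehead moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kodani and Liu attached invariants of a framed closed $3$-manifold with an
acyclic adjoint local system to the trivalent cocycles of two graph complexes,
one with self-loops and one without, and showed that the two constructions are
compatible. We give a simpler proof of their theorem. In both complexes the
cocycle condition says that the coefficient of a graph, multiplied by the order
of its automorphism group, depends only on the sizes of its components. The two
spaces of cocycles are therefore isomorphic, and the theory without self-loops
needs no invariance proof of its own. What remains is one application of
Stokes' theorem, in which the integral over each collision face is zero. It
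also follows that all these invariants are polynomials in the coefficients of
the Chern--Simons series.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Axelrod--Singer \cite{AS,AS2} and Kontsevich \cite{Ko} turned the perturbative
expansion of Chern--Simons theory into convergent integrals over configuration
spaces, indexed by trivalent graphs. We consider these integrals for a closed,
connected, oriented $3$-manifold $M$, a homotopy class $[f]$ of framings of
$M$, and a representation
$\rho:\pi_1(M)\to G\xrightarrow{\Ad}\Aut(\fg)$, where $G$ is a connected
semi-simple Lie group. The associated flat bundle $E=E_\rho$ is assumed to be
acyclic: $H^\bullet(M;E)=0$.

Bott and Cattaneo \cite{BC,BC2} gave a topological version of the construction,
in which an invariant is attached to each graph cocycle. Every edge carries a
\emph{propagator}, a closed $2$-form $\omega$ on the blow-up of $M^2$ along the
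diagonal. Cattaneo and Shimizu \cite{CS} observed that one must allow the
boundary value of $\omega$ to have a regular part
$\xi\in\Omega^2(M;\Lambda^2E)$. They corrected the $2$-loop invariant by a
graph whose self-loops carry $\xi$.

Kodani and Liu \cite{KL} treated all orders. For each $n\geq1$ they defined a
graph complex $(\GC_n,\delta)$, whose part of degree zero is spanned by the
trivalent graphs with $2n$ vertices, and its quotient $(\cG_n,\delta^\sharp)$
by the graphs with self-loops. They call a propagator \emph{adapted} if the Lie
bracket annihilates $\xi$. All definitions are recalled below. Write
$Z_\Gamma(\omega)$ for the integral associated with a linear combination
$\Gamma$ of trivalent graphs, and
\[
\pi:H^0(\GC_n,\delta)\longrightarrow H^0(\cG_n,\delta^\sharp)
\]
for the map that discards the graphs with self-loops. The main theorem of
\cite{KL} reads as follows.

\begin{mainthm}[Kodani--Liu]\label{thm:main}
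Let $M$, $[f]$ and $\rho$ be as above, and let $n\geq1$.
\begin{enumerate}[(1)]
\item For $\Gamma\in H^0(\GC_n,\delta)$, the number
$Z(M,\rho,[f])(\Gamma):=Z_\Gamma(\omega)$ depends neither on the framing in
$[f]$ nor on the propagator $\omega$.
\item Adapted propagators exist. For $\Gamma'\in H^0(\cG_n,\delta^\sharp)$, the
number $Z^\sharp(M,\rho,[f])(\Gamma'):=Z_{\Gamma'}(\omega^\sharp)$ depends
neither on the framing in $[f]$ nor on the adapted propagator $\omega^\sharp$.
\item $Z(M,\rho,[f])=Z^\sharp(M,\rho,[f])\circ\pi$.
\end{enumerate}
\end{mainthm}

The only earlier proof of the full statement that we know is the one in
\cite{KL}. It extends the integrals to graphs with a $4$-valent vertex and
obtains (1) from a variation formula $dZ_\Gamma=Z_{\delta\Gamma}$, proved by
fibre integration. For (2) it runs the argument again along a path of adapted
propagators, with a further analysis of collapsing double and triple edges.

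Our proof begins by solving the cocycle equations. The \emph{type} of a
trivalent graph whose components have $2n_1,\dots,2n_r$ vertices is the
partition $n_1+\dots+n_r$ of $n$. Each trivalent graph $X$ defines an element
$[X]\in\GC^0_n$ with a canonical sign. For a $\bQ$-valued function $\varphi$ on
isomorphism classes of trivalent graphs with $2n$ vertices, put
\[
\Gamma_\varphi=\sum_X\frac{\varphi(X)}{|\Aut X|}\,[X].
\]

\begin{mainthm}\label{thm:cocycles}
The space $H^0(\GC_n,\delta)$ consists of the elements $\Gamma_\varphi$ for
which $\varphi(X)$ depends only on the type of $X$. The map $\pi$ is an
isomorphism.
\end{mainthm}

The proof is elementary: a cocycle is a function invariant under Whitehead
moves, and a connected trivalent graph can be moved to a polygon with chords.
Parts (2) and (3) of Theorem~\ref{thm:main} then follow from part (1) and the
existence of adapted propagators, so the second invariance proof disappears.
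For part (1) we apply Stokes' theorem to a single closed form whose integral
over each collision face vanishes. This needs no integrals for graphs of degree
one, no variation formula, no fibre integration, and no comparison of boundary
orientations with the signs in $\delta$. Everything we need about propagators
comes from one acyclicity lemma.

Let $z_k$ be the invariant of order $k$ obtained when $\varphi$ is the
indicator function of the connected graphs. Then $\sum_kz_k\hbar^k$ is the
Chern--Simons series $\log\mathcal Z_{\mathrm{CS}}(M,\rho,[f])$ of \cite{KL}.
The first assertion below is due to Kodani and Liu. The second says that
Theorem~\ref{thm:main} produces no further invariants.

\begin{maincor}\label{cor:series}
Each $z_k$ is an invariant, and with an adapted propagator it is computed by
the graphs without self-loops. If $\varphi$ depends only on the type, and
$m_k(\lambda)$ is the number of parts of $\lambda$ equal to $k$, then
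\[
Z(M,\rho,[f])(\Gamma_\varphi)
=\sum_{\lambda\vdash n}\varphi(\lambda)
\prod_{k\geq1}\frac{z_k^{m_k(\lambda)}}{m_k(\lambda)!}.
\]
\end{maincor}

Most of the tools are known. Stokes' theorem and the Jacobi identity are applied
to the sum over all graphs in \cite{AS,AS2,Ko}. The reflection in
Proposition~\ref{prop:faces} is Kontsevich's \cite[Lemma 2.1]{Ko}, and sorting
the boundary terms by valence is standard; see \cite{KT,Les}. Iacovino
\cite{Ia} treats the sum over all graphs, self-loops included, with the
expansion into singular and regular parts that we use. Lemma~\ref{lem:acyclic}
repackages the excision argument of \cite{Ia,CS}. Adapted propagators, and the
fact that they kill self-loops, come from \cite{KL}.

On the combinatorial side, Lemma~\ref{lem:signs} is the low-degree part of the
description of Lie graphs as forested graphs by Conant and Vogtmann \cite{CV}.
For connected graphs, the first assertion of Theorem~\ref{thm:cocycles}
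corresponds to $H^0(\mathrm{Out}(F_{n+1});\bQ)=\bQ$ under a theorem of
Kontsevich \cite{Ko93,CV}. Connectivity under Whitehead moves is due to Hatcher
and Thurston \cite{HT}. Tsukui \cite{Ts} treated simple graphs and Caporaso
\cite{Ca} treated $3$-edge-connected graphs. We follow Caporaso's route through
Hamiltonian graphs and check that it avoids self-loops. Kodani and Liu show that
the Chern--Simons series is a cocycle, and that $\pi$ is bijective for $n=1$.
Our contribution is to see that $\pi$ is always bijective and to base the proof
of Theorem~\ref{thm:main} on this.

All these ingredients are proved below. We take only definitions from
\cite{KL}. We quote de Rham theory with flat coefficients, Stokes' theorem on
manifolds with corners, and the description of the compactified configuration
spaces on which the integrals are defined.

The paper is arranged as follows. Section~\ref{sec:prop} constructs adapted
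propagators and joins any two propagators over an interval.
Section~\ref{sec:graph} determines the graph cocycles.
Section~\ref{sec:int} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:series}. Appendix~\ref{app} states the facts about
configuration spaces.

\subsection*{Notation and convention}
We put $N=2n$ and $I=[0,1]$, with coordinate $t$. We write $B$ for the Killing
form, $\one\in\fg\otimes\fg$ for the symmetric tensor dual to $B$, and
$\fL(a\otimes b)=[a,b]$. The form $\Tr[a\otimes b\otimes c]=B([a,b],c)$ is
alternating. These tensors are $\Ad$-invariant, so they define flat tensors on
$E$. We regard $\Lambda^2E$ as a subbundle of $E\otimes E$. Restriction of a
form to a submanifold means pull-back. For a complex group the same proofs apply
with complex coefficients.

\section{Propagators for acyclic local systems}\label{sec:prop}

This section contains the only use of the acyclicity of $E$.

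\subsection{Propagators and two acyclic complexes}

Let $q:C_2(M)\to M^2$ be the real blow-up of the diagonal $\Delta\simeq M$, and
put $F=q^*(E\boxtimes E)$. The boundary $\partial=\partial C_2(M)$ is the bundle
of rays in $TM$. A framing $f$ thus gives a map $\partial\to\bS^2$, again denoted
by $f$, and the orientation of $M$ orients $\bS^2$ through $f$. The exchange of
the two factors acts on $C_2(M)$ and on $F$, and is antipodal on the fibres of
$\partial\to M$. A subscript $-$ denotes its $(-1)$-eigenspace. A scalar form is
\emph{odd} if the antipodal map changes its sign.

\begin{definition}\label{def:prop}
A \emph{propagator} for the framing $f$ is a closed form
$\omega\in\Omega^2_-(C_2(M);F)$ such that
\begin{equation}
\omega|_\partial=f^*\eta\otimes\one+q^*\xi,
\end{equation}
where $\eta\in\Omega^2(\bS^2)$ is odd with integral $1$, and
$\xi\in\Omega^2(M;\Lambda^2E)$. It is \emph{adapted} if $\fL(\xi)=0$.
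\end{definition}

In \cite{KL} the form $\eta$ is a volume form; we shall not need its positivity.

Let $\cA\subset\Omega^\bullet_-(C_2(M);F)$ be the subcomplex of forms $a$ such
that $a|_\partial=q^*\bar a$ for some, necessarily unique,
$\bar a\in\Omega^\bullet(M;\Lambda^2E)$. Let $\cA^\sharp\subset\cA$ be the
subcomplex defined by $\fL(\bar a)=0$.

\begin{lemma}\label{lem:acyclic}
The complexes $\cA$ and $\cA^\sharp$ are acyclic.
\end{lemma}

\begin{proof}
Every form in $\Omega^\bullet(M;\Lambda^2E)$ extends from $\Delta$ to an
antisymmetric form on $M^2$. So the following diagram, in which the coefficients
$E\boxtimes E$ and $F$ are understood, has exact rows.
\[
\begin{tikzcd}[column sep=small]
0\arrow[r]&\Omega^\bullet_-(M^2,\Delta)\arrow[r]\arrow[d,"q^*"]
&\Omega^\bullet_-(M^2)\arrow[r]\arrow[d,"q^*"]
&\Omega^\bullet(M;\Lambda^2E)\arrow[r]\arrow[d,equal]&0\\
0\arrow[r]&\Omega^\bullet_-(C_2(M),\partial)\arrow[r]
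&\cA\arrow[r]&\Omega^\bullet(M;\Lambda^2E)\arrow[r]&0
\end{tikzcd}
\]
The left vertical arrow is a quasi-isomorphism by excision, hence so is the
middle one. Its source is acyclic by the K\"unneth formula, so $\cA$ is acyclic.
Since $[\fg,\fg]=\fg$, the chain map $a\mapsto\fL(\bar a)$ sends $\cA$ onto the
acyclic complex $\Omega^\bullet(M;E)$. Its kernel $\cA^\sharp$ is therefore
acyclic too.
\end{proof}

\subsection{Adapted propagators and propagators over an interval}

\begin{proposition}\label{prop:prop}
\begin{enumerate}[(1)]
\item For any $f$ and $\eta$ there is an adapted propagator.
\item Let $(f_t)_{t\in I}$ be a smooth path of framings. For $k=0,1$ let
$\omega_k$ be a propagator with boundary data $(f_k,\eta_k,\xi_k)$. Then there
is a closed form $\wt\omega\in\Omega^2_-(I\times C_2(M);F)$ which restricts to
$\omega_k$ at $t=k$ and satisfies
\begin{equation}\label{eq:cyl}
\wt\omega|_{I\times\partial}=\mu\otimes\one+q^*\wt\xi .
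\end{equation}
Here $\mu$ is the pull-back of an odd closed form
$\wt\eta\in\Omega^2(I\times\bS^2)$ by $(t,u)\mapsto(t,f_t(u))$, and
$\wt\xi\in\Omega^2(I\times M;\Lambda^2E)$ is closed and restricts to $\xi_k$ at
$t=k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Extend $f^*\eta\otimes\one$ to any $\theta\in\Omega^2_-(C_2(M);F)$. The form
$d\theta$ restricts to zero on $\partial$, so $d\theta=da$ for some
$a\in\cA^\sharp$ by Lemma~\ref{lem:acyclic}. Then $\theta-a$ is an adapted
propagator.

(2) Write $\eta_1-\eta_0=d\beta$ with $\beta$ odd, and put
$\wt\eta=\eta_0+d(t\beta)$. This defines $\mu$. The closed form
$\mu-f_0^*\eta_0$ on $I\times\partial$ restricts to zero at $t=0$, so it equals
$d\nu$ for some $\nu$, which we may take to be odd. Extend $\nu\otimes\one$ to
$\alpha\in\Omega^1_-(I\times C_2(M);F)$. For $k=0,1$ the closed form
$\omega_k-\omega_0-d\alpha|_{t=k}$ has boundary value $q^*(\xi_k-\xi_0)$, so it
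equals $da_k$ with $a_k\in\cA$. Take
\[
\wt\omega=\omega_0+d\big(\alpha+(1-t)a_0+ta_1\big),\qquad
\wt\xi=\xi_0+d\big((1-t)\bar a_0+t\bar a_1\big).\qedhere
\]
\end{proof}

\section{Graph cocycles and Whitehead moves}\label{sec:graph}

This section is combinatorial. We recall the complexes of \cite[\S\S4.3--4.5]{KL}
in degrees $0$ and $1$, the only degrees that enter Theorem~\ref{thm:main}, and
compute their cocycles.

\subsection{The graph complexes}

A graph is a finite set of half-edges with one partition into pairs, the edges,
and another into vertices. It may be disconnected and may have self-loops and
parallel edges. Its automorphisms are the permutations of the half-edges that
respect both partitions. Throughout, $X$ denotes a trivalent graph with $N$
vertices, and $Y$ a graph with one $4$-valent vertex and $N-2$ trivalent
vertices.

A \emph{decoration} consists of a numbering of the vertices, a direction of each
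edge, a cyclic order at each trivalent vertex and, at the $4$-valent vertex, a
symbol $(ab|cd)=(cd|ab)$ listing its half-edges. The symbol stands for the
inserted tree with weight $B([a,b],[c,d])$.

\begin{definition}\label{def:complex}
The $\bQ$-vector spaces $\GC^0_n$ and $\GC^1_n$ are generated by the isomorphism
classes of decorated graphs $X$ and $Y$ respectively. A generator changes sign
under each of four operations: exchanging two vertex numbers, reversing an edge,
reversing a cyclic order, and replacing $(ab|cd)$ by $(ba|cd)$. In addition, with
the rest of the decoration fixed, one imposes the IHX relation
\begin{equation}\label{eq:IHX}
(ab|cd)+(ac|db)+(ad|bc)=0.
\end{equation}
\end{definition}

Kodani and Liu also number the edges, in order to select the cyclic orders. Their
sign relation records the resulting changes of cyclic order, so their spaces are
the ones above. We omit their subscript $\fg$, as the relations do not depend on
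it.

Let $\Gamma$ be a decorated trivalent graph. Let $e$ be an edge running from the
half-edge $h$ at the vertex $i$ to the half-edge $h'$ at a vertex $j\neq i$, and
let $(a,b,h)$ and $(h',c,d)$ be the cyclic orders there. In the contracted graph
$\Gamma/e$ the new vertex has the symbol $(ab|cd)$ and the number $\min(i,j)$,
and the other vertices keep their relative order. The differential is
\begin{equation}
\delta\Gamma=\sum_{e\text{ not a self-loop}}\sigma(i,j)\,\Gamma/e,\qquad
\sigma(i,j)=-\sigma(j,i)=(-1)^j\ \text{ for }i<j.
\end{equation}
The complex $(\cG_n,\delta^\sharp)$ is obtained by setting all graphs with
self-loops equal to zero. In both complexes $H^0$ is the kernel of the
differential in degree $0$.

\subsection{Cocycles as functions on graphs}

The half-edges at the $4$-valent vertex of $Y$ can be split into two pairs in
three ways. Separating the pairs by a new edge gives the three \emph{expansions}
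$(Y_k,e_k)$, $k=1,2,3$, where $Y_k$ is trivalent and $Y_k/e_k=Y$. A graph $Y$
with a splitting is thus the same thing as a pair $(X,e)$ in which $e$ is not a
self-loop. Passing from one expansion of $Y$ to another is a \emph{Whitehead
move}. We call the move \emph{regular} if $Y$ has no self-loop; its expansions
then have none either.

A decorated graph $\Gamma$ gives two lists of its half-edges. The \emph{edge
list} goes through the edges in any order, tail before head. The \emph{vertex
list} goes through the vertices by number, using the cyclic order at a trivalent
vertex and the order $a,b,c,d$ at a vertex $(ab|cd)$. Both lists are defined up
to even permutations. Let $\ori(\Gamma)$ be the sign of the permutation relating
them, multiplied by $(-1)^{m-1}$ if there is a $4$-valent vertex and its number
is $m$.

\begin{lemma}\label{lem:signs}
The element $\ori(\Gamma)\,\Gamma$ depends only on the underlying graph $X$ in
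degree $0$, and only on the underlying pair $(X,e)$ in degree $1$. Denote it by
$[X]$ or $[X,e]$. The $[X]$, one for each isomorphism class, form a basis of
$\GC^0_n$. The $[X,e]$ generate $\GC^1_n$, subject only to one relation
\begin{equation}\label{eq:rel}
[Y_1,e_1]+[Y_2,e_2]+[Y_3,e_3]=0
\end{equation}
for each $Y$. Moreover $\delta[X]=\sum_e[X,e]$, where $e$ runs over the edges
that are not self-loops.
\end{lemma}

\begin{proof}
Each operation in Definition~\ref{def:complex} changes the sign of
$\ori(\Gamma)$. For the last three, one of the lists undergoes a transposition.
For the first, it suffices to exchange consecutive vertices. If both are
trivalent, the vertex list undergoes an odd permutation. Otherwise the
permutation is even and $m$ changes by one. Any two decorations of $X$, or of
$(X,e)$, are related by these operations. Hence the $[X]$ and the $[X,e]$ are
well defined, and they form bases before \eqref{eq:IHX} is imposed. The three
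terms of \eqref{eq:IHX} differ by cyclic permutations of $b,c,d$, which are even.
So \eqref{eq:IHX} becomes \eqref{eq:rel}.

It remains to show that $\ori(\Gamma/e)=\sigma(i,j)\ori(\Gamma)$. Reversing $e$
changes neither side, so let $i<j$. In the vertex list of $\Gamma$, move the
block of $j$ to just after the block of $i$. This has sign $(-1)^{j-i-1}$ and
creates the string $a,b,h,h',c,d$. Deleting the consecutive pair $h,h'$ from both
lists preserves their relative sign and leaves the lists of $\Gamma/e$, for which
$m=i$. Thus
$\ori(\Gamma/e)=(-1)^{i-1}(-1)^{j-i-1}\ori(\Gamma)=(-1)^j\ori(\Gamma)$.
\end{proof}

Every element of $\GC^0_n$ is therefore $\Gamma_\varphi$ for a unique function
$\varphi$. The same holds in $\cG^0_n$, with $\varphi$ defined on the graphs
without self-loops, and $\pi$ is restriction of functions.

\begin{proposition}\label{prop:moves}
An element $\Gamma_\varphi\in\GC^0_n$ is a cocycle if and only if $\varphi$ is
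invariant under Whitehead moves. An element $\Gamma_\varphi\in\cG^0_n$ is a
cocycle if and only if $\varphi$ is invariant under regular Whitehead moves.
\end{proposition}

\begin{proof}
The group $\Aut(X,e)$ is the stabilizer of $e$ in $\Aut X$. It is also the
stabilizer of the corresponding splitting in $\Aut(X/e)$. Applying the
orbit--stabilizer formula twice, with sums over isomorphism classes, we get
\[
\delta\Gamma_\varphi=\sum_{(X,e)}\frac{\varphi(X)}{|\Aut(X,e)|}\,[X,e]
=\sum_Y\frac1{|\Aut Y|}\sum_{k=1}^3\varphi(Y_k)\,[Y_k,e_k].
\]
By Lemma~\ref{lem:signs} this vanishes exactly when each inner sum is, as a
formal sum, some multiple $c_Y$ of the left side of \eqref{eq:rel}. If the class
of $(Y_k,e_k)$ occurs $r$ times among the expansions, comparing its coefficients
gives $r\varphi(Y_k)=rc_Y$. So the condition is
$\varphi(Y_1)=\varphi(Y_2)=\varphi(Y_3)$. For $\delta^\sharp$ the computation is
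the same, with $Y$ running over the graphs without self-loops.
\end{proof}

\subsection{Connectivity and proof of Theorem \ref{thm:cocycles}}

\begin{lemma}\label{lem:conn}
Two connected trivalent graphs with the same number of vertices are related by a
sequence of Whitehead moves. If neither has a self-loop, all the moves can be
taken regular.
\end{lemma}

\begin{proof}
In a graph without self-loops, a move on an edge $e$ is regular as soon as no
edge is parallel to $e$. We use only moves on such edges.

Choose an embedded cycle $C$, possibly a self-loop. If $C$ misses a vertex, some
edge $e$ joins a vertex $u$ on $C$ to a vertex off $C$. The other two half-edges
at $u$ lie on $C$, so no edge is parallel to $e$. A move on $e$ that separates
these two half-edges inserts the new edge into $C$ and makes $C$ longer. After
finitely many moves $C$ passes through every vertex. The graph is then a polygon
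whose vertices are matched in pairs by chords.

Now exchange the chord ends at two consecutive vertices $u,v$ of the polygon. If
they are the ends of one chord, nothing changes. Otherwise no edge is parallel to
the side $uv$, and the exchange is a move on this side. Transpositions of
consecutive vertices generate the symmetric group, which acts transitively on the
matchings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cocycles}]
A Whitehead move preserves the type. Apply Lemma~\ref{lem:conn} to each component
and use Proposition~\ref{prop:moves}. In either complex, $\Gamma_\varphi$ is a
cocycle exactly when $\varphi$ depends only on the type. Every type is realized
without self-loops, by a union of polygons with chords. So restriction of
functions is a bijection between the two spaces of cocycles.
\end{proof}

\begin{example}
For $n=1$ the cocycles are the multiples of
$\frac1{12}[\Theta]+\frac18[\text{O--O}]$, where $\Theta$ is the theta graph and
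O--O the dumbbell. For $n=2$ the connected cocycles in $\cG^0_2$ are the
multiples of $\frac1{24}[K_4]+\frac1{16}[Q]$, where $Q$ is a square with two
opposite sides doubled. This agrees with the examples in
\cite[\S\S4.5--4.6]{KL}.
\end{example}

\section{Invariance of the higher-loop integrals}\label{sec:int}

We write the integrand of a cocycle as one form on the compactified configuration
space $C_N(M)$, and show that it has no boundary contribution. The maps $p_i$,
$p_{ij}$ and the faces $\partial_S$ are described in Appendix~\ref{app}.

\subsection{The integrals}

Let $\omega$ be a propagator and $\Gamma$ a decorated trivalent graph. For an
edge $e$ from $i$ to $j$, put $\omega_e=p_{ij}^*\omega$ if $i\neq j$ and
$\omega_e=p_i^*\xi$ if $i=j$. The two tensor factors of $\omega_e$ are assigned
to the tail and the head of $e$. Let $\Tr_i$ apply $\Tr$ to the three factors at
the vertex $i$, in their cyclic order. Define
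\begin{equation}\label{eq:Z}
\omega_\Gamma=\Big(\bigotimes_{i=1}^N\Tr_i\Big)\Big[\bigwedge_e\omega_e\Big],
\qquad Z_\Gamma(\omega)=\int_{C_N(M)}\omega_\Gamma .
\end{equation}
Reversing an edge or a cyclic order changes the sign of $\omega_\Gamma$, and
exchanging two points reverses the orientation of $C_N(M)$. Hence
$\Gamma\mapsto Z_\Gamma(\omega)$ is a linear function on $\GC^0_n$. An element of
$\cG^0_n$ is evaluated on its representative without self-loops.

Let $H=\{1,\dots,N\}\times\{1,2,3\}$, and regard $(i,1),(i,2),(i,3)$ as the
cyclically ordered half-edges at the vertex $i$. A perfect matching $P$ of $H$ is
then a trivalent graph. Directing its edges in any way gives a decorated graph
$\Gamma$, and $\omega_P:=\ori(\Gamma)\,\omega_\Gamma$ does not depend on the
directions. The $6^NN!$ permutations of $H$ that preserve its partition into
vertices act on the matchings. The orbits are the isomorphism classes of graphs,
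and the stabilizers are the automorphism groups. Therefore
\begin{equation}\label{eq:labelled}
6^NN!\;Z_{\Gamma_\varphi}(\omega)=\int_{C_N(M)}\sum_P\varphi(P)\,\omega_P .
\end{equation}

\subsection{Vanishing on each face}

Take $\wt\omega$, $\wt\xi$ and $\wt\eta$ as in Proposition~\ref{prop:prop}(2).
Using $\wt\omega$ and $\wt\xi$ in place of $\omega$ and $\xi$, we obtain a closed
form
\[
\Phi=\sum_P\varphi(P)\,\wt\omega_P\in\Omega^{3N}(I\times C_N(M)).
\]

\begin{proposition}\label{prop:faces}
If $\varphi$ is invariant under Whitehead moves, then
$\int_{I\times\partial_S}\Phi=0$ for every $S\subset\{1,\dots,N\}$ with
$|S|\geq2$.
\end{proposition}

\begin{proof}
Put $\ell=|S|$. Using the framing $f_t$ at time $t$, identify
\[
I\times\partial_S=I\times U_S\times\Conf_{N-\ell+1}(M).
\]
Here $U_S$ is the space of configurations $(y_i)_{i\in S}$ of distinct points of
$\bR^3$, modulo translations and positive dilations. It is a connected open
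subset of full measure in the $(3\ell-4)$-sphere of rays in $(\bR^3)^S/\bR^3$.
Let $z\in M$ denote the point of collision. For distinct $i,j\in S$, let
$\eta_{ij}=-\eta_{ji}$ be the pull-back of $\wt\eta$ by the map
$(t,y)\mapsto\big(t,(y_j-y_i)/|y_j-y_i|\big)$.

By \eqref{eq:cyl}, an edge from $i$ to $j$ carries on this face the form
$\eta_{ij}\otimes\one+\wt\xi(t,z)$ whenever $i$ and $j$ are distinct elements of
$S$. Every other edge carries a form pulled back from
$I\times\Conf_{N-\ell+1}(M)$. Expanding the product gives
\begin{equation}\label{eq:expand}
\wt\omega_P|_{I\times\partial_S}=\sum_A\eta_A\wedge\gamma_{P,A}.
\end{equation}
Here $A$ runs over the sets of edges of $P$ that join distinct vertices of $S$,
the form $\eta_A$ is the product of the $\eta_{ij}$ over $A$, and $\gamma_{P,A}$
is pulled back from $I\times\Conf_{N-\ell+1}(M)$. Each term has top degree. It is
integrable, because its factors extend smoothly to the compact closure of the
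face. Let $v$ be a vertex of least valence in the graph with vertex set $S$ and
edge set $A$.

\emph{Valence $3$.} The form $\eta_A$ has degree $3\ell$ and is defined on
$I\times U_S$, which has dimension $3\ell-3$. So it is zero.

\emph{Valence $2$ or $0$.} In the first case let $j,k$ be the neighbours of $v$,
which may coincide. In the second let $j=k$ be any other vertex of $S$. Consider
the involution
\[
y_v\longmapsto y_j+y_k-y_v
\]
that fixes all other coordinates. It acts on $(\bR^3)^S/\bR^3$ with determinant
$-1$, so it is an orientation-reversing diffeomorphism of an open subset of full
measure in $I\times\partial_S$. It exchanges $\eta_{jv}$ and $\eta_{vk}$. The
edges of $A$ at $v$ contribute $\pm\eta_{jv}\wedge\eta_{vk}$ or $1$, and no other
factor involves $y_v$. Hence the term is invariant, and its integral is zero.

\emph{Valence $1$, with $\ell\geq3$.} Let $j$ be the neighbour of $v$. The local
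flow $y_v\mapsto y_j+e^s(y_v-y_j)$ fixes the direction of every edge of $A$, so
its generator contracts the term to zero. The generator vanishes nowhere on
$U_S$, since it has derivative $1$ on $\log(|y_v-y_j|/|y_k-y_j|)$ for any third
vertex $k\in S$. As the term has top degree, it is zero.

\emph{Valence $1$, with $\ell=2$.} Now $S=\{i,j\}$ and $A$ is a single edge
$e=\{h,h'\}\subset H$. We fix $e$ and show that
\begin{equation}\label{eq:jacobi}
\sum_{P\ni e}\varphi(P)\,\eta_{\{e\}}\wedge\gamma_{P,\{e\}}=0 .
\end{equation}
Let $(a,b,h)$ and $(h',c,d)$ be the cyclic orders at $i$ and $j$. The $3$-cycle
$\tau=(b\,c\,d)$ of $H$ acts on the matchings that contain $e$. The graphs $P$,
$\tau P$, $\tau^2P$ are the three expansions of $P/e$, so $\varphi$ takes the
same value on them. Direct the edges of $P$ and transport the directions by
$\tau$. As $\tau$ is even, the three signs $\ori$ agree too.

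In these three terms, corresponding edges carry the same form. Indeed, an edge
with one end in $S$ sees only the point $z$ at that end. An edge other than $e$
with both ends in $S$ carries $\wt\xi(t,z)$, whether it is a self-loop or is
parallel to $e$. Finally, contracting the tensor $\one$ on $e$ with
$\Tr_i\otimes\Tr_j$ gives the $4$-linear form $B([u_a,u_b],[u_c,u_d])$ in the
vectors at $a,b,c,d$. So the three terms differ only by cyclic permutations of
$u_b,u_c,u_d$, and their sum vanishes by the Jacobi identity
\[
B([u_a,u_b],[u_c,u_d])+B([u_a,u_c],[u_d,u_b])+B([u_a,u_d],[u_b,u_c])=0 .
\]
Summing over all $P\ni e$ and dividing by $3$ gives \eqref{eq:jacobi}. All terms
of \eqref{eq:expand} are now accounted for.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:series}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition~\ref{prop:moves}, $\Gamma=\Gamma_\varphi$ with $\varphi$
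invariant under Whitehead moves. Let $\omega_0$ and $\omega_1$ be propagators for
two framings in $[f]$. Join them by Proposition~\ref{prop:prop}(2), and apply
Stokes' theorem to $\Phi$ on $I\times C_N(M)$. By \eqref{eq:labelled} and
Proposition~\ref{prop:faces},
\[
6^NN!\,\big(Z_\Gamma(\omega_1)-Z_\Gamma(\omega_0)\big)
=\sum_S\pm\int_{I\times\partial_S}\Phi=0 .
\]

(2) and (3). Adapted propagators exist by Proposition~\ref{prop:prop}(1). Let
$\omega^\sharp$ be one, for any framing in $[f]$, with regular part
$\xi^\sharp$. At a vertex with a self-loop, \eqref{eq:Z} contains the factor
$\pm\Tr[\xi^\sharp\otimes\,\cdot\,]=\pm B(\fL(\xi^\sharp),\,\cdot\,)=0$. So
graphs with self-loops contribute nothing. By Theorem~\ref{thm:cocycles}, every
$\Gamma'\in H^0(\cG_n,\delta^\sharp)$ equals $\pi(\Gamma)$ for a unique
$\Gamma\in H^0(\GC_n,\delta)$. Then by (1),
\[
Z_{\Gamma'}(\omega^\sharp)=Z_\Gamma(\omega^\sharp)=Z(M,\rho,[f])(\Gamma).
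\]
The right side involves no choices, which proves (2), and the equality is (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
Connectedness depends only on the type, so the first assertion follows from
Theorems \ref{thm:main} and~\ref{thm:cocycles}. The sign $\ori$ is multiplicative
under disjoint union of trivalent graphs. So is the integral, by Fubini's
theorem, since $\Conf_N(M)$ has full measure in $M^N$. A union of $r_\alpha$
copies of each of some distinct connected graphs $X_\alpha$ has
$\prod_\alpha r_\alpha!\,|\Aut X_\alpha|^{r_\alpha}$ automorphisms. By the
multinomial theorem, the sum of $Z_{[X]}(\omega)/|\Aut X|$ over the graphs of
type $\lambda$ is therefore $\prod_kz_k^{m_k(\lambda)}/m_k(\lambda)!$.
\end{proof}

\appendix
\section{Compactified configuration spaces}\label{app}

Let $\Conf_N(M)\subset M^N$ be the space of $N$-tuples of distinct points, with
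the product orientation. We use the following properties of its compactification
$C_N(M)$, constructed by Axelrod and Singer \cite[\S5]{AS2} after Fulton and
MacPherson \cite{FM}.

\begin{enumerate}[(i)]
\item $C_N(M)$ is a compact manifold with corners whose interior is
$\Conf_N(M)$. The coordinate projections extend to smooth maps
$p_i:C_N(M)\to M$ and, for $i\neq j$, $p_{ij}:C_N(M)\to C_2(M)$.
\item The open faces $\partial_S$ of codimension one are indexed by the subsets
$S\subset\{1,\dots,N\}$ with $|S|\geq2$. A point of $\partial_S$ consists of
distinct points $z$ and $x_k$ $(k\notin S)$ of $M$, together with distinct
vectors $y_i\in T_zM$ $(i\in S)$ taken modulo common translations and positive
dilations.
\item On $\partial_S$ put $x_i=z$ for $i\in S$. Then $p_i=x_i$ for all $i$. If
$i,j\in S$, then $p_{ij}$ is the ray through $y_j-y_i$, a point of
$\partial C_2(M)$. Otherwise $p_{ij}=(x_i,x_j)$.
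\end{enumerate}

\end{document}
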